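# Denser infinite $B_h$ sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that there are infinite $B_h$ sets with at least $x^{1/h-\varepsilon}$ elements up to $x$ for all large $x$. The best exponent known, due to Ruzsa, Cilleruelo–Tesoro and Cilleruelo, is $\sqrt{(h-1)^2+1}-(h-1)$. This is asymptotic to $1/(2h)$, as is the exponent of the greedy algorithm. We improve it for every $h\ge5$. For large $h$ we gain a constant factor: an explicit construction has exponent $(0.5224\ldots+o(1))/h$. We deduce new bounds for strong $B_h$ sets and for $B_h$ subsets of random sets of integers.

## 1. Introduction

A subset $A$ of an abelian group is a *$B_h$ set* if distinct multisets of $h$ elements of $A$ have distinct sums. A $B_h$ set is also a $B_r$ set for $r\le h$. For $A\subset\mathbb N$ write $A(x)=|A\cap[1,x]|$.

Counting sums gives $A(x)=O_h(x^{1/h})$, and Bose and Chowla [1] showed that this order can be attained at any single value of $x$. The central problem on infinite $B_h$ sets is to make $A(x)$ large for *all* $x$. Erdős conjectured that $A(x)\gg x^{1/h-\varepsilon}$ is possible (see [3]). The greedy algorithm gives $A(x)\gg x^{1/(2h-1)}$. The best previous result is

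$$A(x)=x^{c_h+o(1)},\qquad c_h=\sqrt{(h-1)^2+1}-(h-1).$$

It is due to Ruzsa [7] for $h=2$, to Cilleruelo and Tesoro [3] for $h=3,4$, and to Cilleruelo [2] for all $h$. For $h\ge3$ these constructions are probabilistic. To our knowledge none of the exponents has since been improved; see [8] for a recent account. Note that

$$\frac1{2h-1}<c_h<\frac1{2h-2}.$$

Thus, as $h\to\infty$, the known exponents were asymptotically no better than the greedy one. Our main theorem passes this barrier.

**Theorem 1.** *Let $h\ge5$ and put*

$$L_h=\begin{cases}1+(\sqrt2+\frac12)(h-1),&h\text{ odd},\\[2pt] \frac{h+1}2+\sqrt{2(h-1)^2+\frac14},&h\text{ even}.\end{cases}$$

*For every $c<1/L_h$ there is an explicit $B_h$ set $A\subset\mathbb N$ with $A(x)\ge x^c$ for all large $x$.*

We have $h/L_h\to(4\sqrt2-2)/7=0.5224\ldots$, and $L_h<2h-2$ for all $h\ge13$. A second, probabilistic construction covers smaller $h$.

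**Theorem 2.** *Put $\Lambda_5=8.1$ and $\Lambda_h=2h-2$ for $h\ge6$. For every $h\ge5$ there is a $B_h$ set $A\subset\mathbb N$ with $A(x)\ge x^{1/\Lambda_h-o(1)}$. In particular, the exponent $c_h$ is not optimal for any $h\ge5$.*

The table lists reciprocals of the exponents, so smaller is better.

| $h$ | 5 | 6 | 13 | 21 | 101 |
|---|---|---|---|---|---|
| greedy | 9 | 11 | 25 | 41 | 201 |
| Cilleruelo [2] | 8.123 | 10.099 | 24.042 | 40.025 | 200.005 |
| this paper | 8.1 | 10 | 23.971 | 39.285 | 192.422 |

Fabian, Rué and Spiegel [4], extending work of Kohayakawa, Lee, Moreira and Rödl [6], call $S\subset\mathbb N$ an *$(\alpha,\gamma)$-strong $B_h$ set* if

$$\Big|\sum_{i=1}^h x_i-\sum_{i=1}^h y_i\Big|\ge\gamma\max\{x_1,y_1,\dots,x_h,y_h\}^\alpha$$

whenever $x_i,y_i\in S$ and $\max_i x_i\ne\max_i y_i$. They also study the random set $R_\delta$, which contains each $n\in\mathbb N$ independently with probability $n^{\delta-1}$. In both settings, with $\alpha=1-\delta$, they obtain the exponent

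$$\sqrt{(h-1+\alpha/2)^2+1-\alpha}-(h-1+\alpha/2)\le c_h .$$

We improve both results when $h\ge5$ and $\alpha$ is small.

**Corollary 3.** *Let $h\ge5$ and $c<1/\min(L_h,\Lambda_h)$. There is $\alpha_0>0$ such that the following hold for $0\le\alpha\le\alpha_0$.*

1. *For every $\gamma\ge1$ there is an $(\alpha,\gamma)$-strong $B_h$ set $S$ with $S(x)\ge x^c$ for all large $x$.*
2. *Almost surely, $R_{1-\alpha}$ contains a $B_h$ set $S$ with $S(x)\ge x^c$ for all large $x$.*

We do not improve the exponents for $h=2,3,4$, and Erdős's conjecture remains open for every $h\ge2$.

## 2. Two towers of fields: proof of Theorem 1

In a field of characteristic $p>h$, the curve $\{(\xi,\xi^2,\dots,\xi^h)\}$ is a $B_h$ set. This classical fact follows from Newton's identities: for $r<p$, the first $r$ power sums of $r$ elements determine their multiset.

A tower of finite fields therefore gives a nested sequence of dense $B_h$ sets. However, the degree at least doubles at each step, and this brings the exponent down to $1/(2h-1)$.

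We interleave two towers, so that the degree grows by a factor of only about $\sqrt2$ at each step. Storing the two towers separately would cost too much. But among any $h$ summands, one tower supplies at most half. So only half of the power sums need separate storage, and the rest can be superposed. The same principle of sharing checks appears in integrated interleaved codes [5].

### 2.1. Parameters

Let $r_0=\lceil (h-1)/2\rceil$ and $r_1=\lfloor (h-1)/2\rfloor$, so that $r_0+r_1=h-1$. The number $L_h$ satisfies

$$(L_h-1-r_0)(L_h-1-r_1)=2(h-1)^2 .$$

For $e\in\{0,1\}$ put $\rho_e=(L_h-1-r_{1-e})/(h-1)$. Then $\rho_0\rho_1=2$ and $\sqrt2\le\rho_0\le\sqrt2+\frac1{h-1}<2$. In particular $1<\rho_1<2$.

We may assume $c>0$. Choose $L>L_h$ and a prime $p>h$ such that

$$c<\frac{\log p}{L\log (hp)}.\tag{1}$$

Choose positive integers $n_0<n_1<2n_0$, and define $n_{i+2}=2n_i$. **Throughout this section, $e$ denotes the parity of $i$.** If $n_1/n_0$ is close to $\rho_1$, then $n_i/n_{i-1}$ is close to $\rho_e$ for every $i\ge1$. We can therefore arrange that, for all $i\ge1$,

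$$(h-1)n_i+r_{1-e}\,n_{i-1}\le(L-1)\,n_{i-1},\tag{2}$$

$$(h-r_e)\,n_i\ge(h-r_{1-e})\,n_{i-1}.\tag{3}$$

Indeed, (2) follows from $(h-1)\rho_e+r_{1-e}=L_h-1<L-1$. For odd $i$, (3) follows from $r_1\le r_0$. For even $i$, it follows from $(h-r_1)/(h-r_0)\le 4/3<\rho_0$.

### 2.2. A $B_h$ set in a vector space

Let $K_i$ be a field with $p^{n_i}$ elements, and fix embeddings $K_i\subset K_{i+2}$. Put

$$\Omega_0=\bigcup_{i\text{ even}}K_i,\qquad \Omega_1=\bigcup_{i\text{ odd}}K_i .$$

Let $V$ be an $\mathbb F_p$-vector space with a countably infinite basis, and let $V_d$ be the span of the first $d$ basis vectors. By extending bases successively, choose $\mathbb F_p$-linear isomorphisms $\tau_0:\Omega_0^{h-r_0}\to V$ and $\tau_1:\Omega_1^{h-r_1}\to V$ such that

$$\tau_e\big(K_i^{\,h-r_e}\big)=V_{(h-r_e)n_i}\qquad\text{for all }i\ge0.$$

Let $G=\mathbb F_p\times\Omega_0^{r_0}\times\Omega_1^{r_1}\times V$. Define injective maps $\Phi_0:\Omega_0\to G$ and $\Phi_1:\Omega_1\to G$ by

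$$\begin{aligned}
\Phi_0(\xi)&=\big(0;\ (\xi,\dots,\xi^{r_0});\ 0;\ \tau_0(\xi^{r_0+1},\dots,\xi^h)\big),\\
\Phi_1(\eta)&=\big(1;\ 0;\ (\eta,\dots,\eta^{r_1});\ \tau_1(\eta^{r_1+1},\dots,\eta^h)\big).
\end{aligned}$$

**Lemma 4.** *The set $B=\Phi_0(\Omega_0)\cup\Phi_1(\Omega_1)$ is a $B_h$ set in $G$.*

*Proof.* We recover $h$ summands from their sum. Suppose that $h_j$ of them lie in $\Phi_j(\Omega_j)$, for $j=0,1$. Since $p>h$, the first coordinate determines $h_1$, and hence $h_0$.

As $h_0+h_1=r_0+r_1+1$, there is a $j$ with $h_j\le r_j$. The component of the sum in $\Omega_j^{r_j}$ consists of the first $r_j$ power sums of the $h_j$ parameters from $\Omega_j$. Newton's identities determine these parameters as a multiset.

Subtract the corresponding summands. Since $\tau_{1-j}$ is injective, what remains determines the first $h$ power sums of the parameters from $\Omega_{1-j}$. So these parameters are determined too. ∎

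### 2.3. Density at every scale

For $i\ge1$, let $G_i\subset G$ be the subspace defined by the following conditions:

- the component in $\Omega_e^{r_e}$ lies in $K_i^{r_e}$;
- the component in $\Omega_{1-e}^{r_{1-e}}$ lies in $K_{i-1}^{r_{1-e}}$;
- the component in $V$ lies in $V_{(h-r_e)n_i}$.

By (3), these subspaces increase with $i$. Their union is $G$. Moreover,

$$\Phi_e(K_i)\subset G_i,\qquad \dim G_i=1+hn_i+r_{1-e}n_{i-1}.$$

We refine this chain. For $i\ge2$ choose $\mathbb F_p$-subspaces

$$K_{i-2}\subset W_{n_{i-1}+1}\subset W_{n_{i-1}+2}\subset\dots\subset W_{n_i}=K_i,\qquad\dim W_m=m.$$

For $n_{i-1}<m\le n_i$, let $H_m$ consist of the vectors of $G_i$ whose component in $\Omega_e^{r_e}$ has its first entry in $W_m$. Then $G_{i-1}\subset H_m\subset H_{n_i}=G_i$. So $(H_m)_{m>n_1}$ is an increasing chain with union $G$.

The space $H_m$ contains $\Phi_e(W_m)$, and hence at least $p^m$ elements of $B$. By (2),

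$$\dim H_m=\dim G_i-(n_i-m)=1+m+(h-1)n_i+r_{1-e}n_{i-1}\le1+Lm .$$

Choose a basis $v_0,v_1,\dots$ of $G$ such that every $H_m$ is spanned by an initial segment. Define the injection

$$\psi\Big(\sum_j u_jv_j\Big)=1+\sum_j u_j(hp)^j,\qquad u_j\in\{0,\dots,p-1\}.$$

A sum of $h$ of the digits $u_j$ is less than the base $hp$. Thus an equality of two $h$-fold sums of values of $\psi$ implies the corresponding equality in $G$. By Lemma 4, $A=\psi(B)$ is a $B_h$ set.

Finally, $A\big((hp)^{1+Lm}\big)\ge p^m$ for every $m>n_1$. Hence $A(x)\gg x^{\log p/(L\log(hp))}$, and Theorem 1 follows from (1). ∎

## 3. Moving digits: proof of Theorem 2

We start from the polynomial version of Cilleruelo's construction [2, Section 4]. Elements are indexed by irreducible polynomials, their digits are discrete logarithms modulo random irreducible polynomials, and repeated sums are removed by deletion.

The relations that limit that construction have $h-1$ large terms and one small term on each side. Our modification moves each digit to a new position once the degree passes a threshold, and leaves the old position empty for a while. The empty positions isolate the small term. The moved digit remains usable, because its old and new positions can be added together.

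### 3.1. Parameters

Put $L=\Lambda_h$ and $\theta=5/8$. Let $\beta=21/10$ if $h=5$, and $\beta=8/3$ if $h\ge6$. Define

$$\nu=\frac{\beta}{L-\beta},\qquad s=\beta(1-\theta),\qquad\sigma=L-s,\qquad \Sigma_0=h-2+\theta\Big(2+\frac1\beta\Big).$$

Thus $L=\beta/\nu+\beta$ and $\sigma=\beta/\nu+\beta\theta$. The values are:

| | $\nu$ | $s$ | $\sigma$ | $\Sigma_0$ |
|---|---|---|---|---|
| $h=5$ | $7/20$ | $63/80$ | $117/16$ | $191/42$ |
| $h\ge6$ | $4/(3h-7)$ | $1$ | $2h-3$ | $h-33/64$ |

In both cases direct substitution gives

$$\Sigma_0<\theta\sigma,\qquad 2\Sigma_0-1<L,\tag{4}$$

$$\nu\le\tfrac4{11},\qquad\beta/\nu\ge6,\qquad s\le2\theta,\qquad\sigma\ge2h-3.\tag{5}$$

Implied constants in this section depend only on $h$.

### 3.2. The construction

For $n\ge3$ put $t_n=n^2/(2\beta)$. For any interval $T\subset[0,k/\nu]$,

$$\sum_{n:\,t_n\in T}n=\beta|T|+O(\sqrt k).\tag{6}$$

Split the irreducible polynomials of degree $n$ in $\mathbb F_2[z]$ into two classes whose sizes differ by at most one. Choose $a_n\in\mathbb F_{2^n}$ uniformly among the roots of polynomials in the first class, and $b_n$ uniformly among those of the second class. All choices are independent. Each of $a_n,b_n$ has degree $n$ over $\mathbb F_2$ and at least $2^{n-3}$ possible values. No two of the chosen points are conjugate.

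Let $f\in\mathbb F_2[z]$ be irreducible of degree $d\ge d_0$, where $d_0$ is a large constant. For $n\ge3$ define

$$U_n(f)=\begin{cases}f(a_n),&\nu t_n\le d<t_n,\\ f(b_n),&d\ge t_n/\theta,\\ 1,&\text{otherwise,}\end{cases}\qquad\quad
V_n(f)=\begin{cases}f(a_n),&d\ge t_n,\\ 1,&\text{otherwise.}\end{cases}$$

We call $U_n$ and $V_n$ *columns of weight $n$*. The degree $d$ *uses* a column if it does not fall under "otherwise" in that column's definition. In that case $n=O(\sqrt d)$, so $n<d$. Hence all these values lie in $\mathbb F_{2^n}^*$. By (6),

$$\text{the columns used by }d\text{ have total weight }\sigma d+O(\sqrt d).\tag{7}$$

Let $g(1)<g(2)<\cdots$ be the greedy $B_h$ sequence of positive integers, so $g(d)=O(d^{2h-1})$. Fix a generator of each $\mathbb F_{2^n}^*$, and take discrete logarithms in $\{0,\dots,2^n-2\}$. We encode $f$ as a positive integer $\varphi(f)$ in a mixed radix system with the following digits.

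| digit | base | birth time |
|---|---|---|
| discrete logarithm of $U_n(f)$ | $h2^n$ | $\nu t_n$ |
| discrete logarithm of $V_n(f)$ | $h2^n$ | $t_n$ |
| $j$-th binary digit of $g(d)$, $j\ge0$ | $2h$ | $j^2$ |

The digit positions are ordered by birth time, earliest being least significant, with ties broken in a fixed way. For $d_0$ large, all digits of $\varphi(f)$ with birth time greater than $d$ vanish. Therefore

$$\log_2\varphi(f)\le\frac{\beta d}{\nu}+\beta d+O(\sqrt d)=Ld+O(\sqrt d).\tag{8}$$

### 3.3. Collisions

A *collision* is a relation

$$\varphi(f_1)+\dots+\varphi(f_r)=\varphi(f_1')+\dots+\varphi(f_r'),\qquad1\le r\le h,$$

in which no $f_i$ equals any $f_j'$, and each side is listed in order of non-increasing degree.

No carries occur in these sums, so the digit sums agree in every position. In particular $\sum_j g(\deg f_j)=\sum_j g(\deg f_j')$. As $g$ is a $B_h$ sequence, $\deg f_j=\deg f_j'=:d_j$ for all $j$. We call $(d_1,\dots,d_r)$ the *type* of the collision. Write

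$$k=d_1,\qquad x_j=d_j/k\ \ (j\le r),\qquad x_j=0\ \ (j>r),$$

$$\Sigma=x_1+\dots+x_h,\qquad m=x_{h-1},\qquad\ell=x_h .$$

Note that

$$\Sigma\le h-2+m+\ell.\tag{9}$$

For $J\subset\{1,\dots,r\}$ put $F_J=\prod_{j\in J}f_j/f_j'$. Define

$$I_n=\{j:\nu t_n\le d_j<t_n\},\qquad J_n=\{j:d_j\ge t_n\},\qquad K_n=\{j:\theta d_j\ge t_n\}.$$

The columns $U_n$ and $V_n$ give, respectively,

$$F_{I_n}(a_n)\,F_{K_n}(b_n)=1,\tag{10}$$

$$F_{J_n}(a_n)=1.\tag{11}$$

If $J\neq\emptyset$, then $F_J$ is a quotient of two coprime polynomials of degree $\sum_{j\in J}d_j>0$. This has two consequences.

- **(F1)** If $F_J=1$ at several pairwise non-conjugate points, then the sum of their degrees is at most $\sum_{j\in J}d_j$.
- **(F2)** $F_J$ takes any given value at no more than $hk$ points.

Below, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in the type and in the random points.

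**Lemma 5.** *Every collision has the following properties.*

*(a) If $\ell\ge\nu$, then $\beta\,(m-\max(\ell,\theta))\le\ell+o(1)$.*

*(b) If $u\in\{h-1,h\}$ and $x_u\ge\theta$, then $\sigma(x_u-x_{u+1})\le x_1+\dots+x_u+o(1)$.*

*Proof.* (a) Here $r=h$. If $\max(\ell,\theta)k<t_n\le mk$, then $K_n=\emptyset$. Also $I_n=\{h\}$, because $\nu t_n\le\nu k\le d_h<t_n\le d_{h-1}$. So (10) gives $F_{\{h\}}(a_n)=1$. Now apply (F1) and (6).

(b) Let $J=\{1,\dots,u\}$. The only possible index outside $J$ is $u+1$. Consider a column that is used by $d_u$ and, if $r=u+1$, is not used by $d_{u+1}$. There are three possibilities.

- *The column is $U_n$ with $t_n\le\theta d_u$.* Then $K_n=J$ and $I_n=\emptyset$, so $F_J(b_n)=1$.
- *The column is $V_n$ with $t_n\le d_u$.* Then $J_n=J$, so $F_J(a_n)=1$.
- *The column is $U_n$ with $d_u<t_n\le d_u/\nu$.* Then $K_n=\emptyset$, since $t_n>d_u\ge\theta k$. Moreover $J$ is the disjoint union of $I_n$ and $J_n$. Multiplying (10) and (11) gives $F_J(a_n)=1$.

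Distinct columns give non-conjugate points. By (7), the columns considered have total weight at least $\sigma(x_u-x_{u+1})k-O(\sqrt k)$. Apply (F1). ∎

The next lemma lets us use the empty columns when counting collisions.

**Lemma 6.** *Let $Q,C\in\mathbb F_2[z]$ with $Q\neq0$. The number of coprime pairs $(f,f')$, both of degree $d$, with $f\equiv Cf'\pmod Q$ is at most $2^{\max(2d-\deg Q,\,0)+2}$.*

*Proof.* Suppose that $(f_0,f_0')$ is one such pair. All solutions of the congruence with degrees at most $d$, coprime or not, form an $\mathbb F_2$-vector space. On it consider the linear map $(f,f')\mapsto ff_0'-f'f_0$. Its values are multiples of $Q$ of degree at most $2d$, so its rank is at most $\max(2d-\deg Q,0)+1$. Since $f_0,f_0'$ are coprime of degree $d$, its kernel is spanned by $(f_0,f_0')$. ∎

For a given type, put

$$w=\beta\cdot\max\big\{0,\ \min(1,\ell/\nu)-\max(\theta,\ell)\big\}.$$

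**Lemma 7.** *The expected number of collisions of a given type is at most*

$$2^{(2\Sigma-\sigma-\min(w,2\ell)+o(1))k}.$$

*Proof.* Whether given polynomials of this type form a collision depends only on the points $a_n$ with $t_n\le k/\nu$ and $b_n$ with $t_n\le\theta k$. There are $O(\sqrt k)$ such points. By (6), they have at least $2^{\sigma k-O(\sqrt k)}$ equally likely joint values. We count pairs consisting of a joint value and a collision.

Let

$$W=\{n:\max(\theta,\ell)k<t_n\le\min(1,\ell/\nu)k\}.$$

Then $\sum_{n\in W}n=wk+O(\sqrt k)$. If $r<h$, then $W$ is empty. For $n\in W$ we have $1\in J_n$, $h\notin J_n$, $h\in I_n$ and $K_n=\emptyset$. We make the choices in the following order.

1. Choose $f_j,f_j'$ for all $j\le\min(r,h-1)$, with no polynomial on both sides. There are at most $2^{2(\Sigma-\ell)k}$ ways.

2. Choose $a_n$ for $n\in W$. Equation (11) involves only polynomials already chosen. By (F2), each $a_n$ has at most $hk$ possible values.

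3. If $r=h$, choose $f_h,f_h'$. For each $n\in W$, equation (10) now prescribes $f_h(a_n)/f_h'(a_n)$. By the Chinese remainder theorem, these conditions form one congruence $f_h\equiv Cf_h'\pmod Q$, where $Q$ is the product of the minimal polynomials of these $a_n$. By Lemma 6, there are at most $2^{\max(2\ell-w,0)k+O(\sqrt k)}$ ways.

4. Choose the remaining $a_n$. Use (11) if $t_n\le k$. Use (10) if $k<t_n\le k/\nu$, in which case $1\in I_n$ and $K_n=\emptyset$. By (F2), each has at most $hk$ possible values.

5. Choose $b_n$ for $t_n\le\theta k$. Here $1\in K_n$, so by (10) and (F2) each has at most $hk$ possible values.

Steps 2, 4 and 5 together contribute $(hk)^{O(\sqrt k)}=2^{o(k)}$. The total is therefore at most $2^{(2\Sigma-\min(w,2\ell)+o(1))k}$. Divide by the number of joint values. ∎

**Lemma 8.** *There is $\eta=\eta(h)>0$ such that, for all large $k$, every type that admits a collision for some choice of the points satisfies*

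$$E:=2\Sigma-1-\sigma-\min(w,2\ell)\le-\eta .$$

*Proof.* **Case 1: $\ell\ge\theta$.** Lemma 5(a) gives $m\le\ell(1+1/\beta)+o(1)$. By Lemma 5(b) with $u=h$, and by (9),

$$\sigma\ell\le\Sigma+o(1)\le h-2+\ell\Big(2+\frac1\beta\Big)+o(1)\le\frac{\ell}{\theta}\,\Sigma_0+o(1).$$

For large $k$ this contradicts $\Sigma_0<\theta\sigma$. So this case does not occur.

**Case 2: $\nu\le\ell<\theta$.** Here $w=s$. Lemma 5(a) gives $m\le\theta+\theta/\beta+o(1)$. So by (9),

$$\Sigma\le\Sigma_0-(\theta-\ell)+o(1).$$

Since $s\le2\theta$, we have $\min(s,2\ell)\ge s-2(\theta-\ell)$. Hence $E\le2\Sigma_0-1-L+o(1)$, and the constant here is negative by (4).

**Case 3: $\ell<\nu$.** This includes all types with $r<h$. By (9) and $\sigma\ge2h-3$,

$$2\Sigma-1-\sigma\le2(m+\ell)-2.$$

If $m<\theta$, then $E\le2(\frac58+\frac4{11})-2=-\frac1{44}$.

If $m\ge\theta$, then Lemma 5(b) with $u=h-1$ gives $(2h-3)(m-\ell)\le h-2+m+o(1)$. Since $h\ge5$, it follows that

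$$m\le\frac12+\frac{2h-3}{2h-4}\,\ell+o(1)\le\frac12+\frac76\,\ell+o(1).$$

Therefore

$$E\le\tfrac{13}3\ell-1-\min(w,2\ell)+o(1).$$

By (5), $\frac{13}3\ell-1-2\ell\le-\frac5{33}$. Also by (5),

$$w=\frac\beta\nu\max(0,\ell-\nu\theta)\ge\frac{13}3\Big(\ell-\frac5{22}\Big),$$

so $\frac{13}3\ell-1-w\le-\frac1{66}$. Hence $E\le-\frac1{66}+o(1)$. ∎

### 3.4. Deletion

Let $X_k$ be the number of collisions with $d_1=k$. There are at most $hk^h$ types with $d_1=k$. By Lemmas 7 and 8,

$$\mathbb E X_k\le2^{(1-\eta+o(1))k}.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely $X_k\le2^{(1-\eta/2)k}$ for all large $k$. Fix points $a_n,b_n$ for which this holds.

Delete every polynomial that occurs as $f_1$ in some collision, and let $\mathcal F$ be the set of remaining irreducible polynomials of degree at least $d_0$. There are $(1+o(1))2^k/k$ irreducible polynomials of degree $k$, so $\mathcal F$ still contains $(1+o(1))2^k/k$ of them.

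No collision has all its terms in $\mathcal F$. The case $r=1$ shows that $\varphi$ is injective on $\mathcal F$. Any nontrivial equality of $h$-fold sums becomes a collision after common terms are cancelled. Hence $A=\varphi(\mathcal F)$ is a $B_h$ set. By (8),

$$A\big(2^{Lk+O(\sqrt k)}\big)\ge(1+o(1))\,2^k/k,$$

so $A(x)\ge x^{1/L-o(1)}$. This proves Theorem 2. ∎

## 4. Strong sets and random sets

The next proposition turns any $B_h$ set into a strong one, with a small loss in the exponent. For $h=2$, a transference of this kind, with better quantitative dependence on $\alpha$, is due to Kohayakawa, Lee, Moreira and Rödl [6].

**Proposition 9.** *Let $A\subset\mathbb N$ be a $B_h$ set with $A(x)\ge x^{c-o(1)}$. Let $M\ge2$ be an integer, let $\gamma\ge1$, and let $0\le\alpha\le\frac13M^{-h-1}$. Then there is an $(\alpha,\gamma)$-strong $B_h$ set $S$ with $S(x)\ge x^{c(1-1/M)-o(1)}$.*

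*Proof.* Say that $a$ has *level* $J$ if $2^{M^J}\le a<2^{M^{J+1}}$. For $1\le j\le J$ define three blocks

$$E_j(a)=1,\qquad C_j(a)=a\bmod 2^{M^{j-1}},\qquad D_j(a)=\lfloor a/2^{M^j}\rfloor\bmod2^{M^{j+1}-M^j}.$$

Their widths are $1$, $M^{j-1}$ and $M^{j+1}-M^j$ bits. For $j>J$ let all three blocks be zero.

Form an integer $a^*$ by writing the blocks $E_1,C_1,D_1,E_2,C_2,D_2,\dots$ in binary from the least significant end. Follow each block by $\lceil\log_2h\rceil+1$ zero bits. The block $E_j$ starts at a position $P_j\ge M^j-M$, and

$$\log_2a^*\le\log_2a+\frac{M^J}{M-1}+O(J)\le\frac M{M-1}\log_2a+O(J).\tag{12}$$

The map $a\mapsto a^*$ is injective on integers of level at least $2$, and a higher level gives a larger image. Let $S$ be the set of $a^*$ with $a\in A$ of level at least a large constant $J_0$. By (12), $S$ has the required growth.

Suppose that two $h$-term sums $\sum a_i^*$ and $\sum b_i^*$ of elements of $S$ differ by less than $\gamma Y^\alpha$, where $Y$ is the largest term. We must show that $\max a_i^*=\max b_i^*$. Let $J$ be the largest level that occurs. By (12), if $J_0$ is large,

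$$\log_2(\gamma Y^\alpha)\le\tfrac23M^{J-h}+O(J)<P_{J-h}-1.$$

If a block starts at position $P$, the zero bits ensure that all lower blocks together contribute less than $2^{P-1}$ to either sum. So if the highest block whose two sums differ starts at $P$, the two totals differ by more than $2^{P-1}$. It follows that the two sides have equal sums in each of the blocks $E_j,C_j,D_j$ with $j\ge J-h$.

The blocks $E_j$ show that the two sides have the same number of terms at each level $j\ge J-h$. Each side has a term of level $J$ and only $h-1$ other terms. Hence some $j\in\{J-h,\dots,J-1\}$ is not the level of any term on either side.

The expression

$$C_{j+1}(a)+\sum_{i\ge j}2^{M^i}D_i(a)$$

equals $a$ if $a$ has level greater than $j$, and equals $0$ if $a$ has level less than $j$. So the $a_i$ of level greater than $j$ and the $b_i$ of level greater than $j$ have the same sum. They are also equal in number. Since $A$ is a $B_h$ set, they form the same multiset. These terms include the largest term on each side, so $\max a_i^*=\max b_i^*$. ∎

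*Proof of Corollary 3.* We may assume $c>0$. Choose $c'$ with $c<c'<1/\min(L_h,\Lambda_h)$, and then $M$ with $c'(1-1/M)>c$. Part 1 follows from Theorems 1 and 2 and Proposition 9, with $\alpha_0=\frac13M^{-h-1}$.

For part 2 we use [4, Theorem 4.1]. It states that if there is a $(1-\delta,\,2h\,2^{1+1/\delta})$-strong $B_h$ set with counting function at least $x^{u+o(1)}$, then almost surely $R_\delta$ contains a $B_h$ set with counting function at least $x^{u+o(1)}$. Apply this with $\delta=1-\alpha$ and $u=c'(1-1/M)$. ∎
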